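\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline M}
\newcommand{\dM}{\partial M}
\newcommand{\U}{\mathscr U}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ws}{\mathscr W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\zf}{\mathrm{zf}}
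\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\bbf}{\mathrm{bf}}
\newcommand{\phif}{\phi\mathrm{f}}
\newcommand{\ocup}{\mathbin{\overline\cup}}
\newcommand{\Db}{\mathrm{Diff}^1_{\mathrm b}}
\newcommand{\Cd}{\dot C^\infty}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sg}{\mathsf g}
\newcommand{\sM}{\mathsf M}
\newcommand{\hM}{\widehat{\mathsf M}}
\newcommand{\tR}{\widetilde R}
\newcommand{\hw}{\widehat w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Low energy resolvent: a topological criterion]
{Low energy resolvent on manifolds with fibred boundary metrics:
a topological criterion for polyhomogeneity}
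\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the low energy resolvent of the Hodge Laplacian for a fibred
boundary metric. No condition is imposed on the spectrum at infinity, on zero
resonances or on the dimension of the base, and the metric may approach its model
at any positive rate. The resolvent kernel is always polyhomogeneous conormal
up to a term of finite rank whose coefficients are rational in the logarithm of
the spectral parameter. In each form degree we give a necessary and sufficient
condition for the kernel itself to be polyhomogeneous. The condition is
topological, and it always holds if the base has even dimension. This removes all
five assumptions in the theorem of Grieser, Talebi and Vertman, as well as the gap
condition of Kottke and Rochon. For asymptotically conic metrics it settles a
question raised by Guillarmou and Sher.
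\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Setting of manifolds with fibred boundary metrics}

Let $\Mbar$ be a compact connected manifold of dimension $n$ with interior $M$.
Suppose that its boundary is a fibre bundle $\phi:\dM\to B$ with closed fibre $F$.
The base $B$ is closed, possibly disconnected, of dimension $b\ge0$. Fix a
boundary defining function $x$, put $r=1/x$, and fix a collar
$\U=(0,\varepsilon)_x\times\dM$. In local coordinates $y$ on the base and $z$ on
the fibre, the vector fields $x^2\partial_x$, $x\partial_y$, $\partial_z$ span the
$\phi$-tangent bundle ${}^\phi TM$. By a \emph{fibred boundary metric}, or
\emph{$\phi$-metric}, we mean a Riemannian metric on $M$ which over $\U$ is
\begin{equation}\label{metric}
 g=g_0+h,\qquad g_0=\frac{dx^2}{x^4}+\frac{\phi^*g_B}{x^2}+g_F .
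\end{equation}
Here $g_B$ is a metric on $B$, and $g_F$ is a symmetric two-tensor on $\dM$ that is
positive definite along the fibres. The term $h$ is a polyhomogeneous section of
$S^2({}^\phi T^*M)$ whose exponents are real and positive. For instance, $h$ may be
smooth with $|h|_{g_0}=O(x)$, as it is for the Taub--NUT metric. If $F$ is a
point, then $g$ is asymptotically conic.

Let $\Delta=(d+d^*)^2$ be the Hodge Laplacian of $g$ and $\Delta_m$ its restriction
to $m$-forms. We are interested in the Schwartz kernel of
$$R_m(k)=(\Delta_m+k^2)^{-1}\qquad\text{as }k\searrow0 .$$
The natural place for this kernel is the blowup $M^2_{k,\phi}$ of
$\Mbar^2\times[0,1)_k$ introduced in \cite{GTV} and \cite{KR}.

\subsection{Earlier assumptions and the main result}

Grieser, Talebi and Vertman \cite[Theorem 1.7]{GTV} proved that the resolvent is
polyhomogeneous conormal on $M^2_{k,\phi}$ under five assumptions:
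\begin{enumerate}
\item[(i)] $|h|_{g_0}=O(x^3)$;
\item[(ii)] $\phi$ is a Riemannian submersion for $\phi^*g_B+g_F$;
\item[(iii)] the Laplacian has no indicial root in $[-1,1]$;
\item[(iv)] the horizontal Gauss--Bonnet operator commutes with the projection onto
fibrewise harmonic forms;
\item[(v)] $b\geq2$.
\end{enumerate}
Independently, Kottke and Rochon \cite{KR} reached this conclusion by way of the Dirac
operator. They need $|h|_{g_0}=O(x^2)$ and a gap in the indicial roots, which in
the notation of Section \ref{sec:str} reads $\spec A\cap[-\frac12,\frac12]=\varnothing$.
In both papers the gap excludes zero resonances.

The asymptotically conic case goes back to Guillarmou and Hassell
\cite{GH1,GH2} for functions, and to Guillarmou and Sher \cite{GS} for forms. In
\cite{GS} it is assumed that there is no zero resonance and that $0$ is not an indicial
root. Remark 1 of that paper suggests that both hypotheses could be dropped, but
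that polyhomogeneity would then fail in some cases. Several special cases point in
the same direction. Guillarmou and Hassell \cite{GH2} treat some resonances of
scalar Schr\"odinger operators and find a term $k^{-2}(\log k)^{-1}$ when a resonance
just fails to be square integrable. Sher \cite{Sh} obtains polyhomogeneity for
functions on asymptotically conic surfaces. Hassell, Nix and Sikora \cite{HNS} find
inverse logarithms on connected sums with a two-dimensional end. With the two
space variables held fixed, expansions in the presence of resonances are known in
various conic and Euclidean settings \cite{JK,Wa,MS,SW}.

We decide in all cases whether the resolvent is polyhomogeneous. The answer involves
the following numbers. Let $\Hs^q\to B$ be the flat bundle with fibres $H^q(F_y)$.

\begin{defn}\label{def:ell}
Suppose that $b=2\beta-1$ is odd. Let $\mathrm{Fil}^\beta\Omega^j(\dM)$ consist of the
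$j$-forms that vanish whenever more than $j-\beta$ of their arguments are vertical. A
closed form in this space defines a class in the term $H^\beta(B;\Hs^{j-\beta})$ of the
Leray--Serre spectral sequence. Let
$$Y^j\subset H^\beta(B;\Hs^{j-\beta})$$
be the space of classes of those forms in $\mathrm{Fil}^\beta\Omega^j(\dM)$ that are restrictions of closed
forms on $\Mbar$. Define $Y_o^j$ in the same way, using forms with values in the
orientation bundle of $M$. If $b$ is even, put $Y^j=Y^j_o=0$. Finally, set
$$\ell_j=\dim Y^j,\qquad \ell^o_j=\dim Y^j_o,\qquad p=\sum_j(\ell_j+\ell^o_j).$$
\end{defn}

These numbers depend only on $\Mbar$ and $\phi$. If $M$ is orientable, then
$\ell^o_j=\ell_j$.

\begin{theorem}\label{main}
Let $g$ be any $\phi$-metric, and let $k>0$ be small.
\begin{enumerate}
\item There is a polyhomogeneous function $\delta(k)=q(\log k)+O(k^\eta)$, with
$\eta>0$ and $q$ a polynomial of degree $p$, such that for every $m$
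$$R_m(k)=R_m'(k)+\delta(k)^{-1}R_m''(k).$$
The kernel of $R'_m$ is polyhomogeneous on $M^2_{k,\phi}$ with a conormal singularity
at the diagonal. The operator $R''_m$ has bounded finite rank, and its kernel is
polyhomogeneous on $M^2_{k,\phi}$.
\item The kernel of $R_m(k)$ is polyhomogeneous conormal on $M^2_{k,\phi}$ if and only if
\begin{equation}\label{criterion}
\ell_{m-1}=\ell_m=\ell^o_{n-m-1}=\ell^o_{n-m}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

By (1), the resolvent always has complete expansions at all boundary faces, if one allows
powers of $q(\log k)$ as denominators. By (2), whether denominators occur does not depend on the metric.
Theorem \ref{detail} gives a formula for $R''_m$ and bounds for the exponents.

\begin{Cor}\label{cor}
\begin{enumerate}
\item If $b$ is even, the resolvent is polyhomogeneous conormal in every degree.
\item On functions, it is polyhomogeneous conormal unless $b=1$ and $M$ has at least
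two ends. In that case it is not.
\item Let $M$ be oriented and asymptotically conic. Then $R_m$ fails to be polyhomogeneous conormal exactly
when $n$ is even, $|m-\frac n2|\le1$, and the restriction
$H^{n/2}(\Mbar)\to H^{n/2}(\dM)$ is not zero.
\end{enumerate}
\end{Cor}

No condition on the geometry at infinity alone could be sharp. Indeed, give
$S^1\times\mathbb R^3$ and $\mathbb R^2\times S^2$ asymptotically conic metrics with isometric ends over
$S^1\times S^2$. The resolvent of the first is polyhomogeneous in all degrees. That of the
second is not polyhomogeneous in degrees $1$, $2$ and $3$.

\begin{Rem}
The proof applies to forms with values in a flat unitary bundle, which is then
used as coefficients in Definition \ref{def:ell}. We do not track the finer
splitting of the index sets into fibre-harmonic and perpendicular parts, which
\cite{GTV} obtains under its assumptions.
\end{Rem}

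\subsection{Key points of the proof}

Following \cite{KR}, we work with $D=d+d^*$ and read off $R_m$ from $(D+ik)^{-1}$. The
main new step is to construct first the resolvent of the damped operator
$$D+ik+i\Phi\Phi^*,$$
where $\Phi$ has finite rank and is dual to the space of zero modes and resonances. We show that
the damped resolvent is polyhomogeneous for every $\phi$-metric. As usual in threshold
problems \cite{JK}, removing a finite rank term amounts to inverting a finite matrix.
The sign of the damping makes this matrix accretive, and this determines the leading
term of its determinant without any matching of higher order terms. Each \emph{borderline}
resonance, meaning one that misses $L^2$ only logarithmically, contributes one factor of $\log k$. The
other resonances contribute powers of $k$. It remains to count the borderline resonances
by topology. This is analogous to the description of extended $L^2$ harmonic forms in
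\cite{APS} and \cite[Chapter 6]{Mel}; for $L^2$ harmonic forms of $\phi$-metrics see
\cite{HHM}.

The improvement of the parametrix at $k=0$ follows the scheme of Melrose \cite{Mel}, which was
adapted to fibred boundaries by Vaillant \cite{Va} and by Grieser and Hunsicker \cite{GrHu}.
From \cite{GTV} we use the blowup space and the composition theorem, neither of which
depends on (i)--(v).

\subsection{Structure of the paper}

Section \ref{sec:calc} reviews the calculus. Section \ref{sec:str} compares $D$ with an
operator on a cone and constructs formal solutions. The initial parametrix is built in
Section \ref{sec:par} and the damped resolvent in Section \ref{sec:damp}. Section
\ref{sec:top} counts the borderline resonances. The main theorem is proved in Section \ref{sec:proof}.

\section{Review of the $(k,\phi)$-calculus}\label{sec:calc}

\subsection{Conventions}

For manifolds with corners and polyhomogeneity we refer to \cite{Mel} and
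\cite[\S2]{GTV}. All our index sets are real. The \emph{order} of a polyhomogeneous
section at a boundary hypersurface is the least exponent in its expansion, regardless of
logarithms. The section is \emph{bounded} there if its order is at least $0$ and
the exponent $0$ carries no logarithm. It is \emph{flat} if it vanishes to infinite order,
and $\Cd$ denotes the sections that are flat at the whole boundary.

The letter $\eta$ stands for a positive constant that may change from line to line. We fix
$\chi\in C_c^\infty([0,\infty))$ with $\chi=1$ near $0$. Inner products are linear in the
first slot, and $w\otimes v^*=\la\,\cdot\,,v\ra w$. Kernels and the space $L^2$ refer to the b-density
$\dvol_{\mathrm b}=x^{b+1}\dvol_{g_0}$, with $g_0$ extended to a smooth $\phi$-metric on $M$.

\subsection{The blowup spaces}

The single space $X=[\Mbar\times[0,1)_k;\dM\times\{0\}]$ has a front face $\tf$, the lift
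$\zf$ of $\{k=0\}$, and the lift of $\{x=0\}$. Put
$$\kappa=k/x.$$
Near $\zf\cap\tf$, the functions $\kappa$ and $x$ define $\zf$ and $\tf$ respectively. Let $\cA(X)$
be the space of polyhomogeneous sections on $X$ that are flat at the lift of $\{x=0\}$.

The $\phi$-double space $M^2_\phi$ of \cite{MM} arises from $\Mbar^2$ by blowing up
$(\dM)^2$ and then the boundary of the lifted fibre diagonal. This creates the faces $\bbf$
and $\phif$. The lifts of $\{x=0\}$ and $\{x'=0\}$ are $\lb$ and $\rb$.
The space $M^2_{k,\phi}$ is obtained from $M^2_\phi\times[0,1)_k$ by blowing up
the products of these four faces with $\{0\}$, starting with $\bbf$
\cite[Lemma 7.1]{GTV}. The new faces are $\bbf_0$, $\phif_0$, $\lb_0$ and $\rb_0$.
The lift of $\{k=0\}$ is $\zf\cong M^2_\phi$, and the lift of $\phif\times[0,1)$ is $\ssc$.
The other three faces keep their names. Both projections to $X$ are b-maps.

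\subsection{Operators and their composition}

Let $\cA^\cE$ be the space of operator families whose kernel, multiplied by
$(\rho_\ssc\rho_{\phif_0})^{b+1}$, is polyhomogeneous on $M^2_{k,\phi}$ with index family
$\cE$ and flat at $\bbf$, $\lb$, $\rb$. Here $\rho_H$ denotes a defining function of $H$.
Orders of operators always refer to this normalization, which is that of \cite{GTV}. On
$M^2_\phi$ we use the factor $\rho_{\phif}^{b+1}$ in the same way.
Let $\cA$ be the union of the spaces $\cA^\cE$. The small calculus $\Psi^\mu_{k,\phi}$ consists of the kernels that are conormal of
order $\mu$ at the diagonal, smoothly up to $\zf$, $\phif_0$, $\ssc$, and flat at all other faces.

\begin{theorem}[{\cite[Theorems 8.1 and 8.4]{GTV}}]\label{comp}
One has $\cA^\cE\circ\cA^\cF\subset\cA^\cC$, where
\begin{align*}
\cC_\zf&=(\cE_\zf+\cF_\zf)\ocup(\cE_{\rb_0}+\cF_{\lb_0}),\qquad\qquad
\cC_\ssc=\cE_\ssc+\cF_\ssc,\\
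\cC_{\lb_0}&=(\cE_{\lb_0}+\cF_\zf)\ocup(\cE_{\bbf_0}+\cF_{\lb_0})\ocup(\cE_{\phif_0}+\cF_{\lb_0}),\\
\cC_{\rb_0}&=(\cE_\zf+\cF_{\rb_0})\ocup(\cE_{\rb_0}+\cF_{\bbf_0})\ocup(\cE_{\rb_0}+\cF_{\phif_0}),\\
\cC_{\bbf_0}&=(\cE_{\bbf_0}+\cF_{\bbf_0})\ocup(\cE_{\lb_0}+\cF_{\rb_0})\ocup
(\cE_{\phif_0}+\cF_{\bbf_0})\ocup(\cE_{\bbf_0}+\cF_{\phif_0}),\\
\cC_{\phif_0}&=(\cE_{\bbf_0}+\cF_{\bbf_0}+b+1)\ocup(\cE_{\lb_0}+\cF_{\rb_0}+b+1)\ocup
(\cE_{\phif_0}+\cF_{\phif_0}).
\end{align*}
If $\cE$ and $\cF$ contain the exponent $0$ at $\zf$, $\phif_0$ and $\ssc$, then also
$(\Psi^\mu_{k,\phi}+\cA^\cE)\circ\cA^\cF\subset\cA^\cC$.
\end{theorem}

Here $\ocup$ is the extended union, which adds logarithms at common exponents.
We note two consequences.

First, $w\otimes v^*\in\cA$ for $w,v\in\cA(X)$. Taking one of the two factors in $C_c^\infty$, we see that
$\cA$ acts on $\cA(X)$ and that $\la w,v\ra$ is polyhomogeneous in $k$.

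Second, an operator $T\in\cA$ that is bounded at $\zf$ has a restriction $T^0$ to
$\zf=M^2_\phi$. If $T_1$ and $T_2$ are bounded at $\zf$, and the orders of $T_1$ at $\rb_0$ and of $T_2$ at
$\lb_0$ have positive sum, then $(T_1T_2)^0=T_1^0T_2^0$ by dominated convergence.
Conversely, a polyhomogeneous kernel $T$ on $M^2_\phi$ is the restriction of
$$\ext T=\chi(k/x)\chi(k/x')\,T\in\cA .$$
The index sets of $\ext T$ at $\lb_0$, $\rb_0$, $\bbf_0$, $\phif_0$ are those of $T$ at
$\lb$, $\rb$, $\bbf$, $\phif$. Hence Theorem \ref{comp} also governs composition on $M^2_\phi$.

Since $h$ need not be smooth, we need slightly more general diagonal singularities. Let
$\cQ^\mu$ be the space of families of $\phi$-pseudodifferential operators of order $\mu$, smooth in
$k\in[0,1]$, whose kernels on $M^2_\phi$ are supported near the diagonal
and have bounded polyhomogeneous coefficients at $\phif$. The elements of $\cQ^\mu+\cA$
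are polyhomogeneous conormal on $M^2_{k,\phi}$.

\begin{Lemma}\label{QA}
If $Q\in\cQ^\mu$ and $T\in\cA$, then $QT\in\cA$, and no order of $QT$ is smaller than the
corresponding order of $T$. If $T$ is bounded at $\zf$, then so is $QT$.
\end{Lemma}

\begin{proof}
By a partition of unity we may assume that the bundles are trivial near the support of $Q$, and
that $\phi$-vector fields $V_1,\dots,V_n$ form a frame there. As in \cite{ALN}, we can write
$$Qu(\zeta)=\int a(k,\zeta,v)\,u\bigl(\exp(\textstyle\sum v_jV_j)\zeta\bigr)\,dv .$$
Here $a$ is smooth in $k$ and bounded polyhomogeneous in $\zeta\in\Mbar$, with values in the
distributions supported in a fixed small ball in $\mathbb R^n$. The $V_j$ lift from the left
to vector fields on $M^2_\phi$ that are tangent to all faces. Since only boundary faces are blown up,
the same holds on $M^2_{k,\phi}$. So if $T\in\cA^\cE$, the pullback of its kernel by
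$\exp(\sum v_jV_j)$ is a smooth function of $v$ with values in $\cA^\cE$. Pairing with
$a$ proves the lemma.
\end{proof}

Our parametrices and remainders will lie in two subspaces of $\cA$. They are defined by the following
conditions on the orders:
\begin{equation}\label{classes}
\begin{array}{c|cccccc}
 &\zf&\ssc&\phif_0&\bbf_0&\lb_0&\rb_0\\ \hline
\cG&\text{bounded}&\ge0&\ge0&\ge-1&\ge-\frac12&\ge-\frac12\\[2pt]
\cR&\text{bounded}&>0&>0&>0&>\frac12&\ge-\frac12
\end{array}
\end{equation}
Theorem \ref{comp} and Lemma \ref{QA} give
\begin{equation}\label{module}
\cR\circ\cR\subset\cR,\qquad(\cQ^\mu+\cG)\circ\cR\subset\cG ,
\end{equation}
and these products are compatible with restriction to $\zf$. If $G\in\cQ^\mu+\cG$ and $f\in C_c^\infty$, then
$Gf$ and $G^*f$ lie in $\cA(X)$. They are bounded at $\zf$ and have order at least $-\frac12$ at $\tf$.

\section{Structure of the Hodge--de Rham operator}\label{sec:str}

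\subsection{The operator on the cone}

Let the horizontal bundle of $\dM$ be the $g_F$-orthogonal complement of the vertical bundle.
The horizontal part of $g_F$ is $O(x^2)$ as a $\phi$-tensor, so we may move it into $h$.
Then $\phi$ is a Riemannian submersion for $\phi^*g_B+g_F$.

Let $\Lambda=\Lambda\,{}^\phi T^*M\otimes\mathbb C$. There is a positive endomorphism $\sg$ of $\Lambda$, preserving the degree,
such that $u\mapsto x^{-(b+1)/2}\sg u$ is unitary from the $L^2$ space of $g$ onto
$L^2=L^2(M,\Lambda;\dvol_{\mathrm b})$, with the fibre metric of $g_0$. The difference $\sg-1$ is polyhomogeneous of
positive order. We conjugate $d$, $d^*$, $D=d+d^*$ and $\Delta$ by this map and keep their names.
This does not affect Theorem \ref{main}. Since $g$ is complete, $D$ is essentially self-adjoint on $C_c^\infty$.

Put $V=[0,\varepsilon)\times B$. Over the collar we identify $\Lambda$ with a bundle pulled back from $\dM$,
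using $dr$ and $r\,dy$ as frames. The exterior derivative on $\dM$ is the sum of a vertical part, a
horizontal part and a curvature term. Therefore, see \cite[\S5]{HHM},
\begin{equation}\label{d}
d=\sg\,(d_F+xd_1+x^2d_2)\,\sg^{-1}.
\end{equation}
Here $d_F$ is the vertical differential, $d_1$ is a dilation invariant b-operator of first order,
and $d_2$ is an endomorphism. Put $D_F=d_F+d_F^*$.

By fibrewise Hodge theory, $\ker D_F$ is the space of sections of a Hermitian bundle
$\Ws=(\Lambda T^*B\otimes\Hs)^{\oplus2}$ over $V$, where $\Hs=\bigoplus_q\Hs^q$. A pair $(a,c)$ stands for
$a+dr\wedge c$ and is graded by total degree. Let $\iota$ be the inclusion of the sections of $\Ws$ as
fibrewise harmonic forms, and let $\iota^*$ be its fibrewise adjoint. Put $\Pi=\iota\iota^*$ and $\Pi^\perp=1-\Pi$.
We write $D_F^{-1}$ for the inverse on the range of $\Pi^\perp$.

The operator $d_C=\iota^*xd_1\iota$ is the exterior derivative with coefficients in $\Hs$ on the cone
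$C=(0,\infty)_r\times B$. Let $\fd$ be the differential of $\Omega^*(B;\Hs)$, let $N_B$ be the form degree on $B$, and
put $\nu=N_B-\frac b2$. Then
\begin{equation}\label{dC}
\begin{split}
d_C\bigl(x^{s-\frac12}(a,c)\bigr)&=x^{s+\frac12}\bigl(\fd a,\ (\nu-s)a-\fd c\bigr),\\
d_C^*\bigl(x^{s-\frac12}(a,c)\bigr)&=x^{s+\frac12}\bigl(\fd^*a+(\nu+s)c,\ -\fd^*c\bigr).
\end{split}
\end{equation}
With $D_B=\fd+\fd^*$, it follows that
\begin{equation}\label{DC}
D_C:=d_C+d_C^*=r^{-\frac12}\gamma\,(r\partial_r+A)\,r^{-\frac12},\quad
\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
A=\begin{pmatrix}\nu&-D_B\\-D_B&-\nu\end{pmatrix}.
\end{equation}
The operator $A$ is elliptic and self-adjoint on $B$, and it anticommutes with $\gamma$. We also write $\gamma$ for
Clifford multiplication by $dr$ on $\Lambda$. Thus $\gamma\iota=\iota\gamma$ and $[D,r]=\gamma+O(x^\eta)$.

The next lemma replaces assumptions (i) and (iv). In it, $\Db$ denotes b-differential operators of
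first order with bounded polyhomogeneous coefficients. For operators from sections of $\Ws$ to sections of $\Lambda$,
the coefficients are families of maps $\Ws_y\to C^\infty(F_y,\Lambda)$. We call such a family a bundle map.

\begin{Lemma}\label{J}
One has $D-D_F\in x^\eta\Db$. After shrinking the collar, there is a polyhomogeneous bundle map
$J=\iota+O(x^\eta)$ with
\begin{equation}\label{inter}
DJ-JD_C\in x^{1+\eta}\,\Db .
\end{equation}
\end{Lemma}

\begin{proof}
Put $xP_0=xd_1+(xd_1)^*$. By \eqref{d},
$$D-D_v(x)-xP_0\in x^{1+\eta}\Db,\qquad D_v(x)=\sg d_F\sg^{-1}+(\sg d_F\sg^{-1})^* .$$
This gives the first claim. The operator $D_v(x)$ acts along the fibres and is a polyhomogeneous
perturbation of $D_F$ of positive order. Its kernel is isomorphic to the cohomology of $d_F$, so it has
constant dimension. For small $x$, the projection $\Pi(x)$ onto this kernel is therefore the integral of the
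resolvent of $D_v(x)$ over a fixed small circle. Expanding that resolvent in a Neumann series shows that
$\Pi(x)\iota$ is polyhomogeneous and equal to $\iota+O(x^\eta)$.

The commutator of $xP_0$ with a function on $V$ is Clifford multiplication by its differential, and this
commutes with $\Pi$. Hence $\Theta=\Pi^\perp P_0\iota$ is a bundle map, and $xP_0\iota=\iota D_C+x\Theta$. Set
$$J=\Pi(x)\iota-xD_F^{-1}\Theta .$$
Modulo $x^{1+\eta}\Db$ we then have $DJ\equiv xP_0\iota-x\Theta=\iota D_C\equiv JD_C$.
\end{proof}

\subsection{Formal solutions}

A \emph{formal solution} is a polyhomogeneous section $u$ on $\Mbar$ with $Du\in\Cd$.

\begin{Lemma}\label{formal}
\begin{enumerate}
\item[(a)] Let $f$ be polyhomogeneous of order $\sigma$. Then $Du-f\in\Cd$ for some $u=u'+Ju''$, where $u'$ and
$xu''$ are polyhomogeneous of order at least $\sigma$.
\item[(b)] If $e\ne0$ and $Ae=se$, then there is a formal solution with leading term $x^{s-1/2}\iota e$. Every formal solution
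that is not flat has a leading term of this form.
\item[(c)] Let $u,v$ be formal solutions. If their orders add up to more than $-1$, then
$\la Du,v\ra=\la u,Dv\ra$. If they have the leading terms $x^{s-1/2}\iota e$ and $x^{-s-1/2}\iota e'$, then
\begin{equation}\label{green}
\la Du,v\ra-\la u,Dv\ra=\la\gamma e,e'\ra_{L^2(B)} .
\end{equation}
\item[(d)] If $v$ is polyhomogeneous, $Dv=0$ and $v=O(x^{-1})$, then $dv=d^*v=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $f_0=x^\sigma(\log x)^lf_1$ with $f_1\in C^\infty(\dM,\Lambda)$. Split $\iota^*f_0$ according to the kernel and
the range of $A$ minus the relevant constant. By \eqref{DC}, the equation $D_Cv=\iota^*f_0$ then has a solution
$v=x^{\sigma-1}\sum_{j\le l+1}(\log x)^jv_j$, with $v_j$ depending linearly and continuously on $f_1$. By Lemma \ref{J},
$$D(D_F^{-1}\Pi^\perp f_0+Jv)-f_0$$
has order at least $\sigma+\eta$, where $\eta$ does not depend on $f_0$. Iterate, and sum the two kinds of terms asymptotically.

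(b) By \eqref{inter}, $DJx^{s-1/2}e$ has order greater than $s+\frac12$. Cut off to the collar and correct by (a).

Conversely, let $u$ be a formal solution of order $s-\frac12$, and let $u_0$ be the sum of its terms with that exponent.
Then $D_Fu_0=0$, so $u_0=\iota v$. The adjoint of \eqref{inter} shows that $D_CJ^*u$ has order greater than
$s+\frac12$, so $D_Cv=0$. Write $v=x^{s-1/2}\sum_{j\le l}(\log x)^jv_j$ with $v_l\neq0$. Then $Av_l=sv_l$.
If $l\geq1$, we would also have $(A-s)v_{l-1}=lv_l$, which is impossible because $A$ is symmetric.

(c) Put $\chi_t=\chi(tr)$, with $0\le\chi\le1$. Then
$\la Du,\chi_tv\ra-\la u,\chi_tDv\ra=\la u,\chi_t'\,[D,r]v\ra$, where $\chi_t'$ is the derivative in $r$. Let $t\to0$, and use
$\int\chi_t'\,dr=-1$ and $\gamma^*=-\gamma$.

(d) Put $w=dv=-d^*v$. Then $d^*w=0$. The norm of $[d,\chi_t]v$ is bounded uniformly in $t$, so
$$\la\chi_tw,w\ra=-\la[d,\chi_t]v,w\ra\le C\,\|w\|_{L^2(\operatorname{supp}\chi'_t)} .$$
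Suppose that $w$ had a top term $x^\sigma(\log x)^l$ with $\sigma\leq0$. Then the right side would be $O(t^\sigma|\log t|^l)$.
The left side would be comparable to $t^{2\sigma}|\log t|^{2l}$ if $\sigma<0$, and to $|\log t|^{2l+1}$ if $\sigma=0$.
This is impossible. So $w$ has positive order, the right side tends to $0$, and $w=0$.
\end{proof}

\section{Initial parametrix construction}\label{sec:par}

\subsection{The model problem on the cone}

Call an operator \emph{residual} if its kernel is polyhomogeneous on the product of two copies of the manifold and is flat in
the left variable. We will use the following observation twice.

\begin{Lemma}\label{rank}
Let $H$ be an $L^2$ space with a power weight, and let $PG=1-E$, where $E$ is residual and Hilbert--Schmidt on $H$. Let
$\cO$ be a vector space of sections with $P\cO\subset\Cd$. Assume that no nonzero $v\in H^*$ satisfies both
$v=E^*v$ and $v\perp P\cO$. Then there are finitely many $w_j\in\cO$ and $\psi_j\in C_c^\infty$, and a residual operator $\Sigma$ whose
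right order is at least that of $E$, such that
$$P\Bigl(G+\sum_j w_j\otimes\psi_j^*\Bigr)(1+\Sigma)=1 .$$
\end{Lemma}

\begin{proof}
The operator $1-E$ is Fredholm of index zero. By the assumption, we can choose the $w_j$ so that the $Pw_j$ form a basis of a complement of its
range. Choose the $\psi_j$ dual to a basis of its kernel. Then $E'=E-\sum Pw_j\otimes\psi_j^*$ is
residual and $1-E'$ is invertible. Put $\Sigma=E'+E'(1-E')^{-1}E'$. The kernel of $E'$ is a polyhomogeneous
function of the right variable with values in $H$. It is also a flat function of the left variable with values in $H^*$.
Hence $\Sigma$ is residual, with the same right index set as $E'$.
\end{proof}

We view $V$ as a collar in $[0,1]\times B$, whose boundary fibration has point fibres.

\begin{Prop}\label{cone}
The operator $D_C+ik$ on $C$ has a right inverse $R_C(k)$ such that
$\chi_0R_C(k)\chi_0\in\Psi^{-1}_{k,\phi}+\cG$ over $V$, for every cutoff $\chi_0(x)\in C_c^\infty([0,\varepsilon))$.
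\end{Prop}

\begin{proof}
By scaling, it suffices to treat $k=1$. We write $\kappa$ for the radial variable.

Near $\kappa=0$ we have $D_C+i=\kappa^{-1/2}P\kappa^{-1/2}$, where $P=\gamma(\kappa\partial_\kappa+A)+i\kappa$ is an elliptic b-operator
with indicial roots $\spec A$. Choose a weight $\alpha<0$ with $[\alpha,0)\cap\spec A=\varnothing$. Melrose's
parametrix for this weight \cite[Chapter 5]{Mel}, see also \cite[Theorem 3.2]{GTV}, is a right
parametrix $G_{\mathrm b}$ of $P$ with left order $\geq0$ and right order $>0$. It is bounded at the front
face, and its remainder is residual with right order $>0$.

Near $\kappa=\infty$, the operator $D_C+i$ is a fully elliptic
scattering operator, because $D_C$ has a Hermitian symbol. So it has a parametrix in the small scattering
calculus with flat remainder \cite[Proposition 8]{MM}.

Glue the latter parametrix to $\kappa^{1/2}G_{\mathrm b}\kappa^{1/2}$ by a partition of unity. This gives $(D_C+i)G=1-E$ with $E$ residual.
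In the right variable, $E$ has order $>\frac12$ at $0$ and is flat at $\infty$. Apply Lemma \ref{rank} with $H=L^2$ and
$\cO=C_c^\infty$. If $v=E^*v$ and $v\perp(D_C+i)C_c^\infty$, then $(D_C-i)v=0$. Moreover $v$ has order $>\frac12$ at $0$ and is flat at $\infty$.
So there are no boundary terms in $0=\Im\la(D_C-i)v,v\ra=-\|v\|^2$, and $v=0$.

We obtain a right inverse $R_C(1)$. It differs from $G$ by a kernel that is polyhomogeneous on the product, has left
order $\geq\frac12$ and right order $>\frac12$ at $0$, and is flat at $\infty$.

The kernel of $R_C(k)$ is $k^{-1}R_C(1)(\kappa,y,\kappa',y')$, with $\kappa'=k/x'$. Before the blowup that creates $\phif_0$,
that is, on the space $V^2_{k,\ssc}$ of \cite{GH1}, it is polyhomogeneous conormal. The function $k$ vanishes simply at $\zf$, $\lb_0$,
$\rb_0$ and $\bbf_0$. The function $\kappa$ does so at $\zf$ and $\rb_0$, and $\kappa'$ at $\zf$ and $\lb_0$. So the
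kernel is bounded at $\zf$, has order $\ge-1$ at $\bbf_0$, and has order $\ge-\frac12$ at $\lb_0$ and $\rb_0$. At $\ssc$ its order is $\geq0$.

The face $\phif_0$ is created by blowing up the diagonal in $\bbf_0$. In the $b+1$ variables transversal
to the diagonal, a classical conormal distribution of order $-1$ has an expansion in homogeneous terms of degrees
$-b,-b+1,\dots$, in polynomials times logarithms, and in smooth terms. Taking into account the factors $k^{-1}$ and
$\rho_{\phif_0}^{b+1}$, all these terms have order at least $-1-b+(b+1)=0$ at $\phif_0$. The logarithms of $\rho_{\phif_0}$
multiply polynomials and so belong to the smoothing part. Thus the lift lies in $\Psi^{-1}_{k,\phi}+\cG$.
This is the lifting argument of \cite[\S7.3]{GTV}.
\end{proof}

\subsection{The parametrix on $M^2_{k,\phi}$}

The symbolic construction gives $Q_\Delta\in\cQ^{-2}$, preserving the degree, with
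\begin{equation}\label{QD}
(\Delta+k^2)Q_\Delta=1-S,\qquad S\in\cQ^{-\infty}.
\end{equation}
Put $Q=(D-ik)Q_\Delta\in\cQ^{-1}$. Then $(D+ik)Q=1-S$.

\begin{Prop}\label{initial}
There is $G\in Q+\cG$ such that $(D+ik)G=1-E$, where $E\in\cR$ and $E^0$ is residual.
\end{Prop}

\begin{proof}
\emph{Step 1: the perpendicular part at $\phif$.}
The normal family of $D$ is $\widehat D(\xi)=D_F+i\,\mathrm{cl}(\xi)$, where $\xi\in\mathbb R^{b+1}$ is a scattering
covector at a point of $B$ and $\mathrm{cl}$ is Clifford multiplication. It is self-adjoint, commutes with $\Pi$, and has square $D_F^2+|\xi|^2$. So
$$\widehat B=\bigl(1-\chi(|\xi|)\Pi\bigr)(\widehat D+ik)^{-1}$$
is smooth in $\xi$ and $k\in[0,1]$. Let $\widehat Q$ and $\widehat S$ be the normal families of $Q$ and $S$. Multiplying
$(\widehat D+ik)\widehat Q=1-\widehat S$ by $\widehat B$ gives
$$\widehat B-\widehat Q=\widehat B\widehat S-\chi(|\xi|)\Pi\widehat Q .$$
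The right side is Schwartz in $\xi$ and smoothing on the fibres. Hence it is the normal family of a smooth family $U(k)$ of
smoothing operators in the small $\phi$-calculus. The operator $(D+ik)(Q+U)$ then has normal family $1-\chi(|\xi|)\Pi$.

Let $S_0$ be a smoothing scattering operator on sections of $\Ws$, with normal family $\chi(|\xi|)$ and kernel
supported in $\{x,x'<\varepsilon/2\}$. The remainder of $Q+U$ agrees with $\iota S_0\iota^*$ at $\phif$, and both are flat at
$\bbf$, $\lb$, $\rb$. Therefore
\begin{equation}\label{step1}
(D+ik)(Q+U)\in1-\iota S_0\iota^*+\cR .
\end{equation}

\emph{Step 2: the fibre-harmonic part.}
Let $\chi_0=1$ for $x\le\varepsilon/2$, and put $T=\chi_0R_C(k)S_0$. By Proposition \ref{cone} and Theorem \ref{comp}, $T\in\cG$ over
$V$. The $(k,\phi)$-double space of the collar is a bundle over that of $V$, with fibre $F^2$. So $JT\iota^*\in\cG$ over $M$. By
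\eqref{inter}, there is $P\in\Db$ with
$$(D+ik)JT\iota^*=\iota S_0\iota^*+(J-\iota)S_0\iota^*+J[D_C,\chi_0]R_CS_0\iota^*+x^{1+\eta}PT\iota^* .$$

The last three terms lie in $\cR$. The first of them has positive order at $\phif_0$ and $\ssc$, and it is flat at $\bbf_0$, $\lb_0$ and $\rb_0$. The second has compact
support in the left variable. For the third, note that b-vector fields on the left factor lift to
$(\rho_\ssc\rho_{\phif_0})^{-1}$ times vector fields tangent to all faces. Hence $x^{1+\eta}P$ raises the order by $\eta$ at $\ssc$ and
$\phif_0$, and by $1+\eta$ at $\bbf_0$ and $\lb_0$.

Together with \eqref{step1}, this shows that $G_1=Q+U+JT\iota^*$ satisfies $(D+ik)G_1=1-E_1$ with $E_1\in\cR$.

\emph{Step 3: the remainder at $\lb\subset\zf$.}
Near $\lb$ in $M^2_\phi$, use as coordinates $t=x/x'$, the point of $\dM$ in the left factor, and the point of $\Mbar$ in the right factor.
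Apply the proof of Lemma \ref{formal}(a) to $E_1^0$. Treat the right variable as a parameter, and expand in
$t$ and $\log t$ instead of $x$ and $\log x$.

Apart from the factor $x^{-1}$ in $u''$, which $D_C$ removes again, each step does two things. It applies continuous linear operators on $\dM$ to the coefficients.
It also multiplies them by terms $(tx')^\sigma(\log t+\log x')^l$ with $\sigma>0$, which come from the expansions of
$J$ and $D$. So the index sets at $x'=0$ of all successive errors lie in one fixed positive index set,
and we can sum asymptotically in $t$.

The result is a kernel $Z=Z'+JZ''$, supported near $\lb$, such that $DZ-E_1^0$ is flat at $\lb$. The kernels $Z'$ and $xZ''$
have order $>\frac12$ at $\lb$ and order $>0$ at $\bbf$. By \eqref{inter}, so does $DZ$. In particular
$\ext Z\in\cG$ and $\ext(DZ)\in\cR$. Moreover
$$(D+ik)\ext Z-\ext(DZ)=k\bigl(i\chi(\kappa)+\chi'(\kappa)[D,r]\bigr)\chi(\kappa')Z$$
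lies in $\cR$ and vanishes at $\zf$. Hence $G_2=G_1+\ext Z$ has a remainder $E_2\in\cR$ for which $E_2^0$ is flat at $\lb$.

\emph{Step 4: iteration on $\zf$.}
By Theorem \ref{comp}, the power $(E_2^0)^j$ is flat at $\lb$ and has order $\ge j\eta$ at $\bbf$ and $\phif$. Write
$(E_2^0)^{j+1}=E_2^0(E_2^0)^j$. The formula for $\cC_{\rb_0}$ shows that the index sets of the two powers at $\rb$ differ only at exponents
$\geq j\eta-\frac12$. So the union of all these index sets is an index set.

We can therefore choose $\Sigma\sim\sum_{j\ge1}(E_2^0)^j$, asymptotically at $\bbf$ and $\phif$, flat at $\lb$, and of order $\geq-\frac12$ at $\rb$.
Then $\ext\Sigma\in\cR$. By \eqref{module}, $G=G_2(1+\ext\Sigma)$ lies in $Q+\cG$ and has a remainder $E\in\cR$. The restriction
$E^0=1-(1-E_2^0)(1+\Sigma)$ is flat at $\lb$, $\bbf$ and $\phif$, so it is residual.
\end{proof}

\section{Zero resonances and the damped resolvent}\label{sec:damp}

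Let $\cK$ be the space of polyhomogeneous solutions of $Du=0$ of order $>-\frac12$. By Lemma \ref{formal}(d), its elements are
closed and coclosed. Hence $\cK$ is graded by degree.

Take $G$ and $E$ from Proposition \ref{initial}. For $f\in C_c^\infty$, the section $G^0f$ is a formal solution of order $\geq-\frac12$, and
$DG^0f=(1-E^0)f$. By Lemma \ref{formal}(c), every $u\in\cK$ satisfies $u=(E^0)^*u$. Since $E^0$ is Hilbert--Schmidt on $xL^2$,
the space $\cK$ has finite dimension $N$.

Using Lemma \ref{formal}(b), choose a basis $u_1,\dots,u_N$ of $\cK$ with $u_j$ of pure degree $m_j$ and
\begin{equation}\label{basis}
u_j=x^{s_j-\frac12}\bigl(\iota e_j+O(x^\eta)\bigr),\qquad 0<s_j\le\tfrac12,\qquad Ae_j=s_je_j .
\end{equation}
We first take a basis of $\cK\cap L^2$, for which we put $s_j=\frac12$ and $e_j=0$. We then complete it so that the
remaining $e_j$ are orthonormal. These remaining $u_j$ are the resonances. We call $j$ and $u_j$ \emph{borderline} if $s_j=\frac12$ and
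$e_j\ne0$.

Choose $f_j\in C_c^\infty$ of degree $m_j$ with $\la u_j,f_l\ra=\delta_{jl}$. Define $\Phi:\mathbb C^N\to L^2$ by
$\Phi c=\sum c_jf_j$, and put $K=\Phi\Phi^*$. Since $K\geq0$, the \emph{damped resolvent}
$$\tR(k)=(D+ik+iK)^{-1}$$
exists for all $k>0$, and $\|\tR(k)\|\le1/k$.

\begin{theorem}\label{damped}
For small $k$ one has $\tR\in Q+\cG$.
\end{theorem}

\begin{proof}
The operator $KG=\sum f_j\otimes(G^*f_j)^*$ lies in $\cR$, and its restriction to $\zf$ is residual. So
$(D+ik+iK)G=1-E_1$, where $E_1\in\cR$ and $E_1^0$ is residual.

\emph{Step 1: inversion on $\zf$.}
Let $\cO$ be the space of formal solutions
$$w=x^{-\frac12}\bigl(\iota e'+O(x^\eta)\bigr)\qquad\text{with}\quad Ae'=0,\quad\gamma e'=ie' ,$$
where $e'=0$ is allowed. We check the hypothesis of Lemma \ref{rank} for $P=D+iK$ and $H=xL^2$.

Let $v=(E_1^0)^*v$ and $v\perp P\cO$. Then $v$ is
polyhomogeneous of order $\geq-\frac12$. Since $C_c^\infty\subset\cO$, we have $(D-iK)v=0$. By Lemma \ref{formal}(b),
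$v=x^{-1/2}(\iota e+O(x^\eta))$ with $Ae=0$. Every $e'$ as above is the leading coefficient of some $w\in\cO$, and \eqref{green} gives
$0=\la Pw,v\ra=i\la e',e\ra$. As $\gamma$ is skew-adjoint on $\ker A$ with square $-1$, this forces $\gamma e=-ie$. Using \eqref{green} once more,
$$0=2\Im\la(D-iK)v,v\ra=-\|e\|^2-2|\Phi^*v|^2 .$$
So $e=0$ and $Kv=0$, whence $v\in\cK$. Since $\Phi^*$ is injective on $\cK$, we get $v=0$.

Let $w_j$, $\psi_j$ and $\Sigma$ be given by Lemma \ref{rank}. For $w\in\cO$,
$$(D+ik)(e^{-\kappa}w)=e^{-\kappa}\bigl(Dw+k(i-[D,r])w\bigr).$$
The leading term of $w$ is annihilated by $i-\gamma$. So the right side has order $>\frac12$ at $\tf$. Hence
$$G_2=\Bigl(G+\sum_je^{-\kappa}w_j\otimes\psi_j^*\Bigr)(1+\ext\Sigma)$$
lies in $Q+\cG$, and $(D+ik+iK)G_2=1-E_2$ with $E_2\in\cR$ and $E_2^0=0$.

\emph{Step 2: the Neumann series.}
If $a$ is slightly larger than $\frac12$, then $x^{-a}E_2x^a$ has positive order at every face. By Theorem \ref{comp}, the orders of
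$E_2^j$ tend to infinity at all faces. Let $\Sigma_2\in\cR$ be an asymptotic sum of $\sum_{j\geq1}E_2^j$. Then
$$(D+ik+iK)G_2(1+\Sigma_2)=1-E_3,$$
where $E_3$ is flat at all faces. For small $k$ the operator $1-E_3$ is invertible on $L^2$, and
$(1-E_3)^{-1}-1=E_3+E_3(1-E_3)^{-1}E_3$ is flat as well. Thus $\tR=G_2(1+\Sigma_2)(1-E_3)^{-1}\in Q+\cG$.
\end{proof}

\begin{Cor}\label{solve}
If $f\in\Cd$ is orthogonal to $\cK$, then $Dw=f$ has a polyhomogeneous solution of order $\geq-\frac12$.
\end{Cor}

\begin{proof}
The section $w=\tR^0f$ is polyhomogeneous of order $\geq-\frac12$ and solves $(D+iK)w=f$. Pair this equation with $u_j$. By Lemma
\ref{formal}(c) we get $\la w,f_j\ra=0$ for all $j$. So $Kw=0$.
\end{proof}

\section{Borderline resonances and topology}\label{sec:top}

Let $L\subset\ker(A-\frac12)$ be the span of the $e_j$ with $j$ borderline. It is the space of leading coefficients of
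the elements of $\cK$ of order $0$, together with zero. Let $L^j$ be its part of degree $j$. We represent $H^*(B;\Hs)$ by harmonic forms, and we let
$*$ be the Hodge star of $\dM$, with values in forms twisted by the orientation bundle.

\begin{Prop}\label{top}
One has $L^j=\{(a,c):a\in Y^j,\ *c\in Y_o^{n-j}\}$. In particular, $\dim L=p$.
\end{Prop}

\begin{proof}
\emph{Step 1: the leading coefficients are harmonic.}
Let $e\in L^j$. The forms $d_Ce$ and $d_C^*e$ have different degrees and add up to zero, so both vanish. We may split these equations
according to the fibre degree. So let $e=(a,c)$, where $a$ has degree $l$ on $B$ and $c$ has degree $l-1$. Put $\mu=l-\frac{b+1}2$. By \eqref{dC}
with $s=\frac12$,
$$\fd a=0,\qquad\fd^*c=0,\qquad\fd c=\mu a,\qquad\fd^*a=-\mu c .$$
Hence $\mu\|a\|^2=-\mu\|c\|^2$, and $e=0$ unless $\mu=0$. This proves the proposition for even $b$.

For $b=2\beta-1$ it shows that
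$$L\subset\mathcal N:=H^\beta(B;\Hs)\oplus H^{\beta-1}(B;\Hs)\subset\ker(A-\tfrac12).$$
The Hodge star of $g$ maps $\cK$ onto the corresponding space of twisted forms. On leading coefficients it acts by
$(a,c)\mapsto(\pm{*c},\pm{*a})$. Everything proved so far holds for twisted forms as well. So it is enough to show two things:
$(a,c)\in L^j$ implies $a\in Y^j$, and $a\in Y^j$ implies $(a,0)\in L^j$.

\emph{Step 2: from resonances to cohomology.}
Let $u\in\cK$ have degree $j$, order $0$ and leading coefficient $(a,c)$. Undo the conjugation of Section \ref{sec:str}. Then $u$ is a
closed form with $|u|_g=O(x^\beta)$. Let $\alpha(x)\in\Omega^j(\dM)$ be its restriction to the level set of $x$. The part of $\alpha(x)$ of horizontal degree $l$ is
$O(x^{\beta-l})$, and the part of horizontal degree $\beta$ tends to $\iota a$.

Let $\alpha_0$ be the coefficient of $x^0(\log x)^0$ in the expansion of $\alpha(x)$. It is closed, it lies in $\mathrm{Fil}^\beta\Omega^j(\dM)$, and its class in
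$H^\beta(B;\Hs^{j-\beta})$ is $a$. The class of $\alpha(x)$ in $H^j(\dM)$ does not depend on $x$, so it equals the class of $\alpha_0$. This class is the
restriction of $[u]\in H^j(M)=H^j(\Mbar)$. Hence $\alpha_0$ extends to a closed form on $\Mbar$, and $a\in Y^j$.

\emph{Step 3: from cohomology to resonances.}
Let $a\in Y^j$, and let $e\in\mathcal N$ be the component of $(a,0)$ orthogonal to $L$. We must show that $e=0$. Suppose not.

Since $A\gamma e=-\frac12\gamma e$, there is a formal solution $v_0$ with leading term $x^{-1}\iota\gamma e$. By Lemma \ref{formal}(c),
$\la Dv_0,u_l\ra=-\la e,e_l\ra=0$ whenever $s_l=\frac12$. For each $l$ with $s_l<\frac12$, let $v_l$ be a formal solution with leading term
$x^{-s_l-1/2}\iota\gamma e_l$. Then
$$\la Dv_l,u_{l'}\ra=0\ \text{ if }s_{l'}>s_l,\qquad\la Dv_l,u_{l'}\ra=-\delta_{ll'}\ \text{ if }s_{l'}=s_l .$$
This system is triangular. After adding a combination of the $v_l$ to $v_0$, we may therefore assume that $Dv_0\perp\cK$. Corollary \ref{solve} then gives
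a solution $v$ of $Dv=0$ with leading term $x^{-1}\iota\gamma e$. By Lemma \ref{formal}(d), $d^*v=0$.

Let $\omega$ be a closed form on $\Mbar$ whose restriction $\alpha$ lies in $\mathrm{Fil}^\beta\Omega^j(\dM)$ and represents $a$. After adding an exact form, we may assume that $\omega$ is the pullback of $\alpha$
on the collar. After conjugation, $\omega$ is bounded and its boundary value is the part $\alpha_\beta$ of $\alpha$ of horizontal degree $\beta$. Moreover $\iota^*\alpha_\beta-a$ is $\fd$-exact. The
computation in Lemma \ref{formal}(c), with $d$ in place of $D$, gives
$$0=\la d\omega,v\ra-\la\omega,d^*v\ra=\la dr\wedge\alpha_\beta,\iota\gamma e\ra=\la(\iota^*\alpha_\beta,0),e\ra=\la(a,0),e\ra=\|e\|^2 .$$
The fourth equality holds because the components of $e$ are harmonic. This contradiction completes the proof.
\end{proof}

Let $\pr_m$ be the projection onto degree $m$. If $(a,c)$ has degree $j$, then $\gamma(a,0)=(0,a)$ has degree $j+1$ and $\gamma(0,c)=(-c,0)$ has degree $j-1$. So by
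Proposition \ref{top},
\begin{equation}\label{crit2}
\text{condition \eqref{criterion} holds}\iff\pr_mL=0\ \text{ and }\ \pr_m\gamma L=0 .
\end{equation}

\section{Low energy resolvent, proof of the main theorem}\label{sec:proof}

Put $R_D=(D+ik)^{-1}=(D-ik)(\Delta+k^2)^{-1}$. Then
\begin{equation}\label{even}
R_m=\frac ik\,\pr_mR_D\pr_m,\qquad\frac ik\,\pr_mQ\pr_m=Q_\Delta\pr_m .
\end{equation}
Define
$$w_j=\tR f_j,\qquad W=\tR\Phi,\qquad\sM=1-i\Phi^*\tR\Phi .$$
By Theorem \ref{damped}, $w_j\in\cA(X)$, and the $N\times N$ matrix $\sM$ is polyhomogeneous in $k$. The resolvent identity gives
\begin{equation}\label{resid}
R_D=\tR+iW\Phi^*R_D,\qquad\sM\,\Phi^*R_D=\Phi^*\tR,\qquad(D+ik)W=\Phi\sM .
\end{equation}
We rescale by setting
$$\hw_j=ik^{\frac12-s_j}w_j,\qquad\hM_{lj}=k^{-s_l-s_j}\,\sM_{lj} .$$

\subsection{Leading terms at $\zf$ and $\tf$}

\begin{Lemma}\label{profile}
\begin{enumerate}
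\item[(a)] The restriction of $iw_j$ to $\zf$ is $u_j$, and $\hw_j$ is bounded on $X$. Near $\zf\cap\tf$,
\begin{equation}\label{corner}
\hw_j=\kappa^{\frac12-s_j}\bigl(\iota e_j+O(x^\eta+\kappa^\eta)\bigr).
\end{equation}
\item[(b)] Fix $\psi\in C_c^\infty(0,\infty)$ with $\psi\ge0$ and $\psi\neq0$. There are constants $c_0,c_1>0$ such that for all $j$ and all $e\in\ker(A-\frac12)$,
$$\la\hw_j,\psi(\kappa)\iota e\ra=c_1\la e_j,e\ra+O(k^\eta),\qquad
\la\hw_j,\psi(\kappa)\iota\gamma e\ra=-ic_0\la e_j,e\ra+O(k^\eta).$$
\end{enumerate}
\end{Lemma}

Note that $\la e_j,e\ra=0$ in (b) unless $j$ is borderline.

\begin{proof}
(a) Put $v_j=\chi(\kappa)u_j$ and $h_j=(D+ik)v_j=k(i\chi(\kappa)+\chi'(\kappa)[D,r])u_j$. By \eqref{basis},
$$\|v_j\|+k^{-1}\|h_j\|\le Ck^{s_j-\frac12}|\log k|^{\frac12}.$$
For small $k$ we have $Kv_j=f_j$, so $iw_j=v_j-\tR h_j$. Since $\|\tR\|\leq1/k$, it follows that $\|\hw_j\|\le C|\log k|^{1/2}$.
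A top term $k^\sigma(\log k)^l$ in the expansion of $\hw_j$ at $\tf$ would give $\|\hw_j\|\geq ck^\sigma|\log k|^l$, because $\dvol_{\mathrm b}$ is dilation invariant.
So $\hw_j$ is bounded at $\tf$.

For $f\in C_c^\infty$, the section $\tR^*f$ has order $\geq-\frac12$ at $\tf$. Hence $\|\tR^*f\|=O(k^{-1/2-\epsilon})$ for every $\epsilon>0$. As $s_j>0$, we get
$\la\tR h_j,f\ra=\la h_j,\tR^*f\ra\to0$. So $iw_j$ restricts to $u_j$ at $\zf$.

Near the corner, $ix^{1/2-s_j}w_j$ is therefore bounded at both faces, and its value at the corner is $\iota e_j$. This is \eqref{corner}.

(b) Let $\varphi_j$ be the restriction of $\hw_j$ to $\tf$. Near $\tf$ we have $(D+ik)\hw_j=0$. Apply $J^*$, use the adjoint of \eqref{inter}, and take the leading coefficient at $\tf$.
This gives $(D_C+i)\iota^*\varphi_j=0$, with $\kappa$ as the radial variable. By \eqref{DC}, the functions
$a_1(\kappa)=\la\iota^*\varphi_j,e\ra$ and $a_0(\kappa)=\la\iota^*\varphi_j,\gamma e\ra$ satisfy
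$$a_1'=-ia_0,\qquad a_0'-\kappa^{-1}a_0=ia_1 .$$
They decay as $\kappa\to\infty$. So $(a_1,a_0)$ is a multiple of $(\kappa K_1(\kappa),-i\kappa K_0(\kappa))$, where $K_0$ and $K_1$ are the modified Bessel functions.
As $\kappa\to0$ we have $\kappa K_1\to1$, and $a_1\to\la e_j,e\ra$ by \eqref{corner}. This determines the multiple, and (b) follows with $c_l=\int\psi K_l\,d\kappa$.
\end{proof}

\subsection{The resonance matrix}

Let $\mathsf P$ be the coordinate projection of $\mathbb C^N$ onto the borderline indices. Its rank is $p$, by Proposition \ref{top}.

\begin{Prop}\label{matrix}
There is a constant matrix $\hM_0$ with
$$\hM=|\log k|\,\mathsf P+\hM_0+O(k^\eta).$$
The compression of $\hM_0$ to $\ker\mathsf P$ has positive definite real part.
\end{Prop}

\begin{proof}
Let $v_l=\chi(\kappa)u_l$. By the last identity in \eqref{resid},
$$\sM_{lj}=\la(D+ik)w_j,v_l\ra=k\la iw_j,v_l\ra+k\la w_j,\chi'(\kappa)[D,r]u_l\ra .$$
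On the support of $\chi(\kappa)$ we have $x\geq ck$ and $|w_j|\,|u_l|\le Cx^{s_j+s_l-1}$. So the second term is $O(k^{s_j+s_l})$.
If $s_j+s_l<1$, so is the first. If $s_j=s_l=\frac12$, then by \eqref{basis} and \eqref{corner} the first term is
$k\bigl(\la e_j,e_l\ra|\log k|+O(1)\bigr)$. Thus $\hM-|\log k|\mathsf P$ is bounded. Being polyhomogeneous, it is a constant plus $O(k^\eta)$.

Next, $\Phi^*W=-i(1-\sM)$. So for $c\in\mathbb C^N$,
$$k\|Wc\|^2=\Im\la(D+ik)Wc,Wc\ra=\Im\la\sM c,\Phi^*Wc\ra=\Re\la\sM c,c\ra-|\sM c|^2 .$$
After rescaling, this gives
$$\Re\la\hM c,c\ra\ge\Bigl\|\sum_jc_j\hw_j\Bigr\|^2 .$$
Suppose that $\mathsf Pc=0$ and $\Re\la\hM_0c,c\ra\le0$. Then $\sum c_j\hw_j\to0$ in $L^2$. Hence its restrictions to $\zf$ and to $\tf$ both vanish.

The restriction to $\zf$ is $\sum_{s_j=1/2}c_ju_j$. So $c_j=0$ whenever $s_j=\frac12$. The restriction to $\tf$ is then $\sum_{s_j<1/2}c_j\varphi_j$. By \eqref{corner},
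$\varphi_j=\kappa^{1/2-s_j}(\iota e_j+O(\kappa^\eta))$ with orthonormal $e_j$. These sections are linearly independent, so $c=0$.
\end{proof}

Put $\delta(k)=\det\hM(k)$. This function is polyhomogeneous, and Proposition \ref{matrix} gives
\begin{equation}\label{delta}
\delta(k)=q(\log k)+O(k^\eta),\qquad q(t)=\det(\hM_0-t\mathsf P),\qquad\deg q=p .
\end{equation}
By the Schur complement formula, it also gives
\begin{equation}\label{inverse}
\hM^{-1}=O(1),\qquad\mathsf P\hM^{-1}\mathsf P=|\log k|^{-1}\,\mathsf P+O(|\log k|^{-2}).
\end{equation}

\subsection{Statement and proof of the main result}

\begin{theorem}[Main Theorem]\label{detail}
Let $g$ be any $\phi$-metric, and let $k>0$ be small.
\begin{enumerate}
\item On $m$-forms,
\begin{equation}\label{formula}
R_m=\frac ik\,\pr_m\tR\pr_m+k^{-2}\sum_{j,l}(-1)^{m+m_l}\,(\hM^{-1})_{jl}\ \pr_m\hw_j\otimes(\pr_m\hw_l)^* .
\end{equation}
The first term lies in $Q_\Delta\pr_m+\cA$. The second has rank at most $N$ and lies in $\delta^{-1}\cA$.
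\item The operator $\delta\cdot(R_m-Q_\Delta\pr_m)\in\cA$ has order at least $-2$ at $\zf$, $\bbf_0$, $\lb_0$ and $\rb_0$. Its order is at least $\min(0,b-1)$ at $\phif_0$, and at least $0$ at $\ssc$.
\item One has $R_m-Q_\Delta\pr_m\in\cA$ if and only if \eqref{criterion} holds.
\end{enumerate}
\end{theorem}

Together with \eqref{delta}, this contains Theorem \ref{main}. For the necessity in Theorem \ref{main}(2), note that the kernel of $R_m-Q_\Delta\pr_m$ is smooth across
the diagonal by (1). So it lies in $\cA$ as soon as $R_m$ is polyhomogeneous conormal.

\begin{proof}
(1) By \eqref{resid}, $R_D=\tR+iW\sM^{-1}\Phi^*\tR$. Let $\tau$ be $(-1)^j$ on $j$-forms. It anticommutes with $D$ and commutes with $K$. So
$\tR^*=-\tau\tR\tau$, and $\tR^*f_l=-(-1)^{m_l}\tau w_l$. Therefore
\begin{equation}\label{RD}
R_D=\tR-\frac ik\sum_{j,l}(-1)^{m_l}(\hM^{-1})_{jl}\ \hw_j\otimes(\tau\hw_l)^* .
\end{equation}
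Now apply \eqref{even}, Theorem \ref{damped} and Cramer's rule.

(2) The $\hw_j$ are bounded on $X$, and the entries of $\delta\hM^{-1}$ have order $\geq0$. By \eqref{RD}, the operator $\delta(R_D-Q)\in\cA$ has order $\geq-1$ at $\zf$, $\bbf_0$, $\lb_0$ and $\rb_0$.
It has order $\geq0$ at $\phif_0$ and $\ssc$. By Theorem \ref{comp} and Lemma \ref{QA}, the same bounds hold for $\delta R_DS$.

From \eqref{QD} and its adjoint, and from $(\Delta+k^2)^{-1}=R_D^*R_D$, we obtain
$$(\Delta+k^2)^{-1}=Q_\Delta+Q_\Delta^*S+(R_DS)^*(R_DS).$$
Theorem \ref{comp} gives the stated bounds for $|\delta|^2\bigl((\Delta+k^2)^{-1}-Q_\Delta\bigr)$. By \eqref{delta}, a factor $\bar\delta$ does not change any order.

(3) \emph{Sufficiency.} Assume \eqref{criterion}. The range of $R_D\pr_m=(D-ik)R_m$ lies in the degrees $m-1$, $m$ and $m+1$. We use this to replace the rows of $\hM$ that contain
$\log k$ by other equations.

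Let $l$ be borderline. By \eqref{crit2}, $m_l\neq m$. If $m_l=m\pm1$, then $\gamma e_l$ has no part of degree $m$, so it has degree $m\pm2$. Put $e_l'=\gamma e_l$ in this case, and $e_l'=e_l$ otherwise.
Then $\Psi_l=\psi(\kappa)\iota e_l'\in\cA(X)$ is orthogonal to the range of $R_D\pr_m$.

Consider the functionals $\xi_j=k^{s_j}\la R_D\pr_m\,\cdot\,,f_j\ra$. The first identity in \eqref{resid} reads
\begin{equation}\label{xi}
R_D\pr_m=\tR\pr_m+k^{-\frac12}\sum_j\hw_j\,\xi_j .
\end{equation}
The second identity in \eqref{resid}, and the pairing of \eqref{xi} with $\Psi_l$, give
\begin{align*}
\sum_j\hM_{lj}\,\xi_j&=k^{-s_l}\la\,\cdot\,,\pr_m\tR^*f_l\ra&&\text{if $l$ is not borderline},\\
\sum_j\la\hw_j,\Psi_l\ra\,\xi_j&=-k^{\frac12}\la\,\cdot\,,\pr_m\tR^*\Psi_l\ra&&\text{if $l$ is borderline}.
\end{align*}
The right sides are pairings with elements of $\cA(X)$. The coefficient matrix is polyhomogeneous and bounded.

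By Lemma \ref{profile}(b), a borderline row tends to a nonzero multiple
of the corresponding unit vector as $k\to0$. By Proposition \ref{matrix}, the block formed by the other rows and columns has an invertible limit. So the whole matrix has an invertible limit, and its inverse is
polyhomogeneous. Each $\xi_j$ is therefore the pairing with an element of $\cA(X)$. Now \eqref{xi} and \eqref{even} show that $R_m-Q_\Delta\pr_m\in\cA$.

\emph{Necessity.} Assume that \eqref{criterion} fails. By Proposition \ref{top}, there is a nonzero $e\in L$, of pure degree $m'$, such that $e'=e$ or $e'=\gamma e$ has pure degree $m$. Put
$\Psi=\psi(\kappa)\iota e'\in\cA(X)$. By Lemma \ref{profile}(b),
$$\la\hw_j,\Psi\ra=t_j+O(k^\eta),$$
where the $t_j$ are not all zero, and $t_j=0$ unless $j$ is borderline and $m_j=m'$. From \eqref{formula} and \eqref{inverse} we obtain
$$k^2\la R_m\Psi,\Psi\ra-ik\la\tR\Psi,\Psi\ra=\frac{(-1)^{m+m'}}{|\log k|}\Bigl(\sum_j|t_j|^2+o(1)\Bigr).$$
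The second term on the left is polyhomogeneous in $k$. The right side is not, since it tends to zero more slowly than any power of $k$. So $\la R_m\Psi,\Psi\ra$ is not
polyhomogeneous, and $R_m-Q_\Delta\pr_m\notin\cA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is immediate. For (2), let $b=2\beta-1$. We always have $\ell_{-1}=\ell_0=\ell^o_n=0$. The space $Y^{n-1}_o$ involves the fibre degree $\dim F+\beta-1$, so it vanishes unless $b=1$.
For $b=1$ it is the image of the restriction from $\Mbar$ to $\dM$ in twisted cohomology of degree $n-1$. By Poincar\'e duality, its dimension is the number of ends minus one.
In (3) we have $b=n-1$. Only $\ell_{n/2}=\ell^o_{n/2}$ can be nonzero, and it is the rank of $H^{n/2}(\Mbar)\to H^{n/2}(\dM)$.
\end{proof}

\end{document}
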